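\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\def\d{{\rm d}}
\def\i{{\rm i}}
\def\e{{\rm e}}
\def\vt{\vartheta}
\def\A{{\cal A}}
\def\G{{\cal G}}
\def\HH{{\cal H}}
\def\KK{{\cal K}}
\def\PP{{\cal P}}

\begin{document}

\title{Uniform corrections to the level-crossing probability\\ in (non-) resonant neutrino oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the two-flavor level-crossing probability $P_c$ in monotonic potentials whose scale height varies slowly but is otherwise arbitrary. We show that $P_c$ has an expansion in derivatives of the scale height with a remainder bounded uniformly in the energy and the mixing angle, and that one recursion generates all its terms from the WKB exponent. The first correction is found in closed form. For $A\propto r^n$, it extends $P_{\rm LSZ}=\exp(-\kappa_n\G_n)$ to every degree of adiabaticity with an error $O(1/n^2)$, while the double-exponential formulas in use have an error of order $1/n$. It also determines where the scale height should be evaluated: in general neither at the resonance nor at the point of maximal violation of adiabaticity. We apply the result to supernova neutrinos, $n=-3$.
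\end{abstract}

\maketitle

{\em Introduction---}%
The outcome of matter-enhanced flavor conversion~\cite{MSW} depends on the probability $P_c$ that a neutrino changes the branch of its dispersion relation. This probability was obtained early on for the linear~\cite{lin} and the exponential profile~\cite{exp}. For a potential $V=\sqrt2G_FN_e\propto\e^{-r/\ell}$ it is $P_c=\PP(a_0,b_0)$, with
\begin{equation}\label{DE}
\begin{gathered}
 \PP(a,b)=\frac{\e^{-a}-\e^{-a-b}}{1-\e^{-a-b}}\,,\\
 a_0=2\pi k\ell\,s\,,\qquad b_0=2\pi k\ell\,c\,.
\end{gathered}
\end{equation}
Here $k=\Delta/(2E)$, $\Delta=m_2^2-m_1^2>0$, $s=\sin^2\vt$, $c=\cos^2\vt$, and $0<\vt<\pi/2$ is the vacuum mixing angle.

Power laws, $A=2EV=A_0(r/R_0)^n$, were treated in the WKB approximation by Kuo and Pantaleone~\cite{KP}. Kachelrie{\ss} and Tom\`as~\cite{KT} wrote the Landau--St\"uckelberg--Zener probability in the form
\begin{equation}\label{LSZ}
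 P_{\rm LSZ}=\e^{-\kappa_n\G_n(\vt)}\,,\quad
 \kappa_n=\frac{\Delta}{E}\left(\frac{\Delta}{A_0}\right)^{1/n}\!R_0\,,
\end{equation}
which covers resonant and non-resonant transitions alike. Equation~(\ref{LSZ}) is an adiabatic approximation, and for $\kappa_n\to0$ it gives $1$ instead of $\cos^2\vt$. The usual remedy is to insert $a=\kappa_n\G_n$ and $b=a\cot^2\vt$ into Eq.~(\ref{DE})~\cite{KP,KSTV}.

For realistic profiles one uses Eq.~(\ref{DE}) with a local scale height. It is taken at the resonance~\cite{KrP}, at the point of maximal violation of adiabaticity (pmva)~\cite{Fr,Lisi}, or where $V=k$~\cite{Fogli}. The last two rules were found numerically to be good to a few per cent. Systematic results for general profiles exist in the semiclassical regime~\cite{BB,JKP} and in the sudden limit~\cite{Lisi}, but they are not uniform in the oscillation parameters. We know of no uniform error bound for any of these recipes, and of no method to correct them order by order.

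This Letter has two aims. First, we derive an expansion of $P_c$ for general profiles, to all orders in the variation of the scale height and with an error uniform in $E$ and $\vt$ [Eqs.~(\ref{abs}), (\ref{rel}) and (\ref{rec})]. Second, we evaluate its first correction. This gives an explicit replacement for Eq.~(\ref{LSZ}) [Eqs.~(\ref{new}) and (\ref{err})] and fixes the point at which the scale height has to be taken. We close with the supernova profile $n=-3$.

{\em The evolution equation---}%
We assume that $V$ decreases from infinity to zero and use $t=\ln(k/V)$ as coordinate. The scale height is then $\ell=\d r/\d t$, and the profile is described by
\begin{equation}
 \lambda(t)=k\ell\,,\qquad
 \alpha(t)=\frac{\d\ln\lambda}{\d t}=\frac{\d\ell}{\d r}\,.
\end{equation}
Their values at $t=0$ are $\lambda_0$ and $\alpha_0$, and from now on $a_0=2\pi\lambda_0s$ and $b_0=2\pi\lambda_0c$. A change of $E$ only shifts the argument of $\alpha$. A power law has $\alpha=-1/n$ and $\lambda_0=\kappa_n/(2|n|)$; for $n>0$ the radius is replaced by the depth below the surface. Anti-neutrinos are obtained by $\vt\to\pi/2-\vt$, which we denote by a bar.

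With $C=\cos2\vt$ and $S=\sin2\vt$, the flavor state obeys
\begin{equation}\label{S}
 \i\psi'=\frac{\lambda}{2}\left[(\e^{-t}-C)\sigma_3+S\sigma_1\right]\psi\,.
\end{equation}
The matrix in brackets has eigenvalues $\mp B$ and eigenvectors $u_1=(\cos\vt_{\rm m},-\sin\vt_{\rm m})$, $u_2=(\sin\vt_{\rm m},\cos\vt_{\rm m})$, where
\begin{equation}\label{Bq}
\begin{gathered}
 B^2=4\e^{-t}\left[\sinh^2(t/2)+s\right],\\
 q\equiv-\vt_{\rm m}'=\frac{S}{8\,[\sinh^2(t/2)+s]}\,,
\end{gathered}
\end{equation}
and $\int q\,\d t=\pi/2-\vt$. We write $\psi=z_1\e^{\i\Phi/2}u_1+z_2\e^{-\i\Phi/2}u_2$ with $\Phi=\int_0^t\lambda B\,\d t'$. Then
\begin{equation}\label{z}
 z_1'=q\,\e^{-\i\Phi}z_2\,,\qquad z_2'=-q\,\e^{\i\Phi}z_1\,.
\end{equation}
For $z(-\infty)=(0,1)$, iteration gives the amplitude $\A=z_2(\infty)$ to stay on the upper branch,
\begin{equation}\label{Dyson}
 \A=\sum_{j\ge0}(-1)^j\!\!\int\limits_{t_1>\dots>t_{2j}}\prod_{l=1}^{2j}
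 \d t_l\,q(t_l)\,\e^{-\i(-1)^l\Phi(t_l)},
\end{equation}
and $P_c=1-|\A|^2$. Two properties of this series will be needed.

The first concerns complex profiles. If $\Im\lambda(t)\ge0$, the product of the exponentials has modulus at most one, so that $\A$ depends analytically on the profile. The ratio $\rho=\e^{\i\Phi}z_1/z_2$ satisfies $\rho'=\i\lambda B\rho+q(1+\rho^2)$. Hence $|\rho|'\le q(1+|\rho|^2)$ and $|\rho|\le\tan\int_{-\infty}^tq$. Integrating $(\ln z_2)'=-q\rho$, we find
\begin{equation}\label{log}
 |\ln\A|\le-\ln\sin\vt\,.
\end{equation}
This is a quantitative form of the criterion of Klaus and Shaw for the absence of zeros~\cite{KS}.

The second is a reflection symmetry. Since $q$ is even and $B(-t)=\e^tB(t)$, the replacement
\begin{equation}\label{refl}
 \lambda(t)\to\e^t\lambda(-t)\,,\qquad \alpha(t)\to1-\alpha(-t)
\end{equation}
changes $\Phi(t)$ into $-\Phi(-t)$. Reversing the sign and the order of the $t_l$ shows that $\A$ is unchanged.

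{\em The dependence on the profile---}%
A naive expansion of Eq.~(\ref{Dyson}) in a change of the profile produces powers of the large phase $\Phi$. We now show that they cancel. Let $L=t\,\partial_t$, and call a function tame if it is bounded by $K(1+|t|)^K$ with $K$ independent of all parameters.

{\em Consider $\lambda=\zeta\e^{g(t;p)}$, with $\Im\zeta\ge0$, real $g$, and one or several real parameters $p$. Suppose that $-\varepsilon\le\partial_tg\le1+\varepsilon$ with $0\le N\varepsilon<1$, and that all derivatives of $g$ of orders $1$ to $N+1$ built from $\partial_p$ and $L$ are continuous and tame. Then $\A$ has $N$ continuous derivatives in $p$, bounded uniformly in $\zeta$ and $\vt$.}

To see this, we note that $\partial_p\Phi=X\partial_t\Phi$, where $X=tY$ and
\begin{equation}\label{Y}
 Y(t)=\int_0^1\!\d\sigma\;(\partial_pg)(\sigma t)\;
 \frac{\e^{g(\sigma t)}B(\sigma t)}{\e^{g(t)}B(t)}
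\end{equation}
does not contain $\zeta$. On the exponentials in Eq.~(\ref{Dyson}), $\partial_p$ therefore acts as $\sum_lX(t_l)\partial/\partial t_l$, and we integrate by parts. The faces $t_l=t_{l+1}$ do not contribute, because this vector field is tangent to them. Thus each derivative replaces one of the factors $q_j$ by $q_{j+1}$, where
\begin{equation}
 q_0=q\,,\qquad q_{j+1}=\partial_pq_j-(1+L)(Yq_j)\,.
\end{equation}
With $I=\sum_{j\le N}\int|q_j|\,\d t$, the $N$-th derivative of $\A$ is bounded by $\sum_j(2j)^NI^{2j}/(2j)!$.

It remains to bound $I$. The function $B^2=(1-v)^2+4sv$ is convex in $v=\e^{-t}$, is at least $s$, and equals $4s$ at $t=0$. For $t>0$ this gives $B(\sigma t)\le2B(t)$, so the ratio in Eq.~(\ref{Y}) is at most $2\e^{\varepsilon|t|}$. By Eq.~(\ref{refl}) the same is true for $t<0$. Moreover, $|L^j\sinh^2(t/2)|\le K_j(1+|t|)^j\sinh^2(t/2)$, and hence $L^j\ln B$ and $L^j\ln q$ are tame for $j\ge1$, uniformly in $s$. Since $L$ commutes with $t\to\sigma t$, the derivatives of $Y$ up to order $N$ are tame multiples of $\e^{\varepsilon|t|}$. By induction, $q_j$ and its derivatives up to order $N-j$ are tame multiples of $\e^{j\varepsilon|t|}q$.

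Now $\int q\,\d t\le\pi/2$, and $q\le\e^{-|t|}\times{\rm const}$ for $|t|\ge1$. Therefore $I$ is uniformly bounded. The differentiation under the integral and the neglect of terms at infinity are justified by multiplying $q$ with a smooth cutoff depending on $t/R$. Its $L$-derivatives are bounded independently of $R$, so that $R\to\infty$ follows by dominated convergence. This completes the argument.

We apply this to a slowly varying scale height,
\begin{equation}\label{slow}
 |\alpha^{(j)}(t)|\le j!\,\eta^{j+1}\quad\text{for all }t,\ \ 0\le j\le N+1\,.
\end{equation}
Then $\lambda=\lambda_0\e^{f(\eta t)}$, where $f(0)=0$ and the first $N+2$ derivatives of $f$ are bounded. Taking $g=f(pt)$ with $0\le p\le\eta\le1/(N+2)$, Taylor's theorem gives
\begin{equation}\label{abs}
 \Bigl|P_c-\sum_{j=0}^NP_j\Bigr|\le K_N\,\eta^{N+1}
 \quad\text{for all }E\text{ and }\vt\,,
\end{equation}
where $K_N$ depends only on $N$. At $p=0$ we have $\partial_p^jg=f^{(j)}(0)\,t^j$. Thus $P_j$ is a polynomial in $\alpha_0,\alpha_0',\dots$ of order $j$, if $\alpha_0^{(l)}$ is counted as order $l+1$. Its coefficients are universal functions of $\lambda_0$ and $\vt$.

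Because of Eq.~(\ref{log}), $\ln\A$ has an expansion of the same kind. At fixed $\vt$ its coefficients are bounded analytic functions in $\Im\lambda_0>0$. They are smooth for real $\lambda_0>0$, as one sees by adding a further parameter to $g$, and $\lambda_0\to-\lambda_0^*$ turns them into their complex conjugates. They obey therefore a dispersion relation. With $Q=\ln(1-P_c)=2\Re\ln\A$, we have in each order
\begin{equation}\label{disp}
 2\Im\ln\A=\HH Q\equiv\frac{2\lambda_0}{\pi}\;{\rm P}\!\!\int_0^\infty
 \frac{Q(y)\,\d y}{\lambda_0^2-y^2}\,.
\end{equation}

{\em Neutrinos versus anti-neutrinos---}%
To find the $P_j$ we combine Eq.~(\ref{disp}) with a rotation of the potential in the complex plane. This strategy is borrowed from the study of spectral determinants of anharmonic oscillators~\cite{ODE}, where it is applied to homogeneous potentials.

{\em Suppose that $\lambda$ continues analytically to $0\le\Im t\le\pi$, with $\varepsilon\le\Re\alpha\le1-\varepsilon$ there for some $\varepsilon>0$. Then}
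\begin{equation}\label{shift}
 P_c=\e^{-W}\,\bigl|\bar\A[\lambda(t+\i\pi)]\bigr|^2\,,
\end{equation}
{\em where $W=2\Im\Phi(2\i\vt)$ is the WKB exponent,}
\begin{equation}\label{W}
 W=\int_{-2\vt}^{2\vt}\!\d\varphi\;\lambda(\i\varphi)\,\e^{-\i\varphi/2}
 \sqrt{2\cos\varphi-2C}\,.
\end{equation}
The path in Eq.~(\ref{W}) is the circular arc $|A|=\Delta$ of Ref.~\cite{KT}, so that $W=\kappa_n\G_n$ for a power law.

For the proof, put $t=x+\i y$. The assumption implies $\varepsilon y\le\arg\lambda\le(1-\varepsilon)y$. Further, $\arg B=o(1)\,y$ for $x\to\infty$ and $\arg B=-[1+o(1)]\,y$ for $x\to-\infty$. Hence $\Im(\lambda B)$ is non-negative far to the right in the strip and non-positive far to the left. With these signs, the iteration of Eq.~(\ref{z}) along horizontal lines, starting from $z=(1,0)$ at either end, contains only exponentials of modulus at most one. It defines two analytic solutions $\psi_\pm$ of Eq.~(\ref{S}) with
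\begin{equation}
 \psi_\pm=\e^{\i\Phi/2}\,[u_1+o(1)]\quad\text{for }x\to\pm\infty\,,
\end{equation}
throughout $0\le y\le\pi$. Their Wronskian is constant, and evaluating it on the real axis gives $|\det(\psi_+,\psi_-)|^2=P_c$.

Next we evaluate it on the line $y=\pi$, where the potential has the opposite sign. For real $t$, $\sigma_1\psi(t+\i\pi)$ solves the anti-neutrino equation with the profile $\lambda(t+\i\pi)$; let $\bar\Phi$ be its phase. The only branch point of $B$ in the strip is $2\i\vt$. Passing it on the right or on the left, we obtain
\begin{equation}
 \Phi(t+\i\pi)=\Phi(2\i\vt)\pm[J+\bar\Phi(t)]\,,
\end{equation}
where $J$ is the integral of $\lambda B$ from $2\i\vt$ to $\i\pi$ on the right-hand side. Moreover, $\sigma_1u_1$ tends to $-\bar u_1$ at the right end and to $-\bar u_2$ at the left end. Up to the factors $-\e^{\i[\Phi(2\i\vt)\pm J]/2}$, the functions $\sigma_1\psi_\pm(t+\i\pi)$ are thus the outgoing lower and the incoming upper anti-neutrino state. The Wronskian of these two states is $\bar\A$. Therefore $\det(\psi_+,\psi_-)=-\e^{\i\Phi(2\i\vt)}\bar\A$, which is Eq.~(\ref{shift}).

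{\em The correction terms $P_j$---}%
A shift of $t$ acts on the terms of our expansions through
\begin{equation}
 D=\alpha_0\lambda_0\frac{\partial}{\partial\lambda_0}
 +\sum_{l\ge0}\alpha_0^{(l+1)}\frac{\partial}{\partial\alpha_0^{(l)}}\,,
\end{equation}
which raises the order by one. We define
\begin{equation}
 \KK=\cos(\pi D)-\sin(\pi D)\,\HH\,.
\end{equation}
{\em If $\alpha$ is analytic for $|\Im t|<1/\eta$, with $|\alpha|\le\eta$ and $\inf\Re\alpha>0$, then for small $\eta$}
\begin{equation}\label{rel}
 \ln P_c=-W+\sum_{j=0}^N(\KK\bar Q)_j+O(\eta^{N+1})\,,
\end{equation}
{\em uniformly in $E$ and in $\vt\le\vt_0$, for any $\vt_0<\pi/2$.} Here $W$ is not expanded, and the index $j$ selects the order. Equation~(\ref{rel}) controls the relative error, also where $P_c$ is exponentially small.

Indeed, Eq.~(\ref{slow}) holds by Cauchy's estimates. Let $F(u,p)$ be $\ln\bar\A$ for the profile $\lambda_0\e^{f(u+pt)}$. For $0\le\Im u\le1/2$ this profile has $0\le\arg\lambda\le1/2$. By Eq.~(\ref{log}), $F(u,\eta)$ is then analytic in the upper half of the disc $|u|\le1/2$, continuous up to its boundary, and bounded by $-\ln\cos\vt_0$. For real $u$, the derivatives of $F$ in $u$ and $p$ are uniformly bounded up to order $N+2$, as shown above.

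In Cauchy's formula for the half-disc, the arc gives a function analytic near $u=0$. The diameter gives the Cauchy integral of a function with $N+2$ bounded derivatives. Hence $F(u,\eta)$ has $N+1$ bounded derivatives near $u=0$, up to the real axis, and
\begin{equation}
 F(\i\pi\eta,\eta)=\sum_{l=0}^N\frac{(\i\pi\eta)^l}{l!}\,
 \partial_u^lF(0,\eta)+O(\eta^{N+1})\,.
\end{equation}
We expand each term in its second argument and use that $\eta\,\partial_u$ acts as $D$. The result is $\e^{\i\pi D}\ln\bar\A$, truncated at order $N$. Taking twice the real part, Eqs.~(\ref{disp}) and (\ref{shift}) give Eq.~(\ref{rel}).

We now compare Eqs.~(\ref{abs}) and (\ref{rel}) for $\eta\to0$ at fixed $f$, $\lambda_0$ and $\vt$. This gives $\ln P_c=-W+\KK\bar Q$ order by order, with $\lambda(\i\varphi)$ in Eq.~(\ref{W}) replaced by its Taylor series. Each order is a polynomial identity in the Taylor coefficients of $f$. It has been established for $f'(z)=\frac12+\sum_{l<N}\varepsilon_l\tanh^l(z/2)$ with arbitrary small real $\varepsilon_l$, and thus on an open set of these coefficients. Consequently it holds for {\em every} smooth profile, analytic or not.

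The identity and its barred version read $P_c=\e^{-a}(1-\bar P_c)$ and $\bar P_c=\e^{-b}(1-P_c)$, with $a$ and $b$ as given below. Solving them, we obtain to all orders
\begin{equation}\label{rec}
\begin{gathered}
 P_c=\PP(a,b)\,,\qquad \bar P_c=\PP(b,a)\,,\\
 a=W+(1-\KK)\ln\frac{1-\e^{-b}}{1-\e^{-a-b}}\,,\qquad b=\bar a\,.
\end{gathered}
\end{equation}
Since $1-\KK$ raises the order, this is a recursion that determines every $P_j$ in Eq.~(\ref{abs}). The profile enters only through $W$ and $\bar W$. The lowest order reproduces Eq.~(\ref{DE}), and the next two are
\begin{align}
 a_1&=W_1+\pi D\HH\bar Q_0\,,\label{a1}\\
 a_2&=W_2+\pi D\HH\bar Q_1+\tfrac12\pi^2D^2\bar Q_0\,,
\end{align}
where
\begin{equation}
 \bar Q_0=\ln\frac{1-\e^{-b_0}}{1-\e^{-a_0-b_0}}\,,\quad
 \bar Q_1=\frac{b_1}{\e^{b_0}-1}-\frac{a_1+b_1}{\e^{a_0+b_0}-1}\,.
\end{equation}

{\em The correction function $\delta$---}%
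Both terms in Eq.~(\ref{a1}) can be calculated explicitly. For constant $\alpha$, we use $\cos[(2\alpha-1)x]=\cos x\;{}_2F_1(\alpha,1-\alpha;\frac12;\sin^2x)$ with $x=\varphi/2$ and integrate Eq.~(\ref{W}) term by term,
\begin{equation}\label{hyp}
 \kappa_n\G_n=a_0\;{}_2F_1(\alpha,1-\alpha;2;s)\,.
\end{equation}
As $(\alpha+j)(1-\alpha+j)=j(j+1)+\omega$, the series depends on $\alpha$ only through
\begin{equation}
 \omega=\alpha(1-\alpha)=-(n+1)/n^2\,.
\end{equation}
For $-\frac14\le\alpha\le\frac54$, its terms and their $\omega$-derivatives are $O(j^{-2})$ uniformly in $s$, and its sum is at least $\min(1,1+\omega)$. It equals $1+\omega\tau+O(\omega^2)$, where
\begin{equation}
 \tau=\sum_{j\ge1}\frac{s^j}{j(j+1)}=1+\frac cs\ln c\,.
\end{equation}
Thus $W_1=\alpha_0a_0\tau$.

For the second term we use Binet's function $\mu(z)=\ln\Gamma(z)-(z-\frac12)\ln z+z-\frac12\ln2\pi$, which satisfies $2\Re\mu(-\i y)=-\ln(1-\e^{-2\pi y})$. The difference $\mu(-\i\lambda_0)-\mu(-\i c\lambda_0)$ is bounded and analytic in the upper half-plane and real on the imaginary axis. Twice its real part is $\bar Q_0$, so twice its imaginary part is $\HH\bar Q_0$. With
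\begin{equation}
 \Psi(y)=\Re\,\frac{\Gamma'(1+\i y)}{\Gamma(1+\i y)}\,,
\end{equation}
we have $\partial_y\Im\mu(-\i y)=\ln y-\Psi(y)$. It follows that $a_1=\alpha_0a_0(\tau+\delta)$, where
\begin{equation}\label{delta}
 \delta=\frac{c\,[\Psi(c\lambda_0)-\ln(c\lambda_0)]-[\Psi(\lambda_0)-\ln\lambda_0]}{s}\,.
\end{equation}

We can now state the replacement for Eq.~(\ref{LSZ}). We calculate $\omega$ and $\kappa_n\G_n$ from Eq.~(\ref{hyp}) with the local values $\lambda_0$ and $\alpha_0=-1/n$, and set
\begin{equation}\label{new}
 a=\kappa_n\G_n(\vt)\,\e^{\omega\delta}\,,\qquad
 b=\kappa_n\G_n(\tfrac\pi2-\vt)\,\e^{\omega\bar\delta}\,.
\end{equation}
{\em If $-\frac14\le\alpha(t)\le\frac54$ and $|\alpha'(t)|\le\beta$ for all $t$, then}
\begin{equation}\label{err}
 |P_c-\PP(a,b)|\le K\,(\omega^2+\beta)\quad\text{for all }E\text{ and }\vt\,,
\end{equation}
{\em with an absolute constant $K$. For an exact power law with $n\le-1$ and for $\vt\le\vt_0<\pi/2$, also $\ln[P_c/\PP(a,b)]=O(\omega^2)$ uniformly in $E$.} The formula is exact for the exponential and the $1/r$ profile. For $\lambda_0\to\infty$ at fixed $\vt$, one has $\delta\simeq1/(12c\lambda_0^2)$, and it goes over into Eq.~(\ref{LSZ}).

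The proof has three steps. First, we may assume $0<\beta\le1$; for $\beta=0$ this step is not needed. The function $h=\ln(\lambda/\lambda_0)-\alpha_0t$ and its first two $L$-derivatives are at most $2\beta t^2$ in modulus. Our derivative bound for $g=\alpha_0t+ph/\beta$, $0\le p\le\beta$, with $N=1$ and $\varepsilon=\frac14$ shows that replacing the profile by the power law changes $P_c$ by $O(\beta)$.

Second, the same bound for $g=\alpha t$ with $N=2$ shows that $\partial^2P_c/\partial\alpha^2$ is uniformly bounded. By Eq.~(\ref{refl}) we may take $\alpha\le\frac12$, and then $\alpha-\omega=\alpha^2\le4\omega^2$. Therefore
\begin{equation}\label{lin}
 P_c=\bigl[1+\omega(t_a\,a\partial_a+t_b\,b\partial_b)\bigr]\PP\Big|_{a_0,b_0}+O(\omega^2)\,,
\end{equation}
where $t_b=\bar t_a$ and
\begin{equation}\label{ta}
 t_a=\tau+\delta=1+\ln\lambda_0-\frac{\Psi(\lambda_0)-c\,\Psi(c\lambda_0)}{s}\,.
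\end{equation}

Third, we show that $\PP(a,b)$ has the same expansion. The last fraction in Eq.~(\ref{ta}) is the mean of $(y\Psi)'=\ln(1+y)+O(1)$ over $c\lambda_0\le y\le\lambda_0$. Since $\ln(\lambda_0/y)$ has mean at most one there,
\begin{equation}\label{tb}
 t_a,\;t_b=\ln\frac{\lambda_0}{1+\lambda_0}+O(1)
\end{equation}
uniformly in $\vt$. The first and second derivatives of $\PP$ with respect to $\ln a$ and $\ln b$ are bounded. Those containing $a\partial_a+b\partial_b$ are $O(a+b)$, because near the origin $\PP$ is $b/(a+b)$ times an analytic function. Now $\ln(a/a_0)=\omega t_a+O(\omega^2)$, and likewise for $b$. The unbounded part $\ln\lambda_0$ in Eq.~(\ref{tb}) is common to $a$ and $b$, and $|\omega|\le\frac5{16}$. Its contribution to the Taylor remainder is thus $O(\omega^2\lambda_0^{11/16}\ln^2\lambda_0)$ for small $\lambda_0$. This proves Eq.~(\ref{err}).

For the relative error we write
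\begin{equation}
 \ln\PP(a,b)+W=W(1-\e^{\omega\delta})+\ln\frac{1-\e^{-b}}{1-\e^{-a-b}}\,.
\end{equation}
The logarithm obeys the same derivative bounds as $\PP$. The first term has bounded $\omega$-derivatives, since $W=O(\lambda_0)$, while $\delta=O(\lambda_0^{-2})$ for large and $\delta=\ln\lambda_0+O(1)$ for small $\lambda_0$. For small $\alpha$, the right-hand side agrees therefore with Eq.~(\ref{rel}) for $N=1$ up to $O(\omega^2)$. The reflection~(\ref{refl}) gives the same for $\alpha$ near one. In between, it suffices that $\ln P_c+W$ is bounded, which follows from Eqs.~(\ref{log}) and (\ref{shift}).

{\em Optimal point versus point of maximal violation of adiabaticity---}%
The correction in Eq.~(\ref{lin}) can be absorbed into the scale height. Replacing $\lambda_0$ by $\lambda_0\e^{\omega t_*}$ in Eq.~(\ref{DE}) reproduces it precisely if
\begin{equation}\label{tstar}
 t_*=\frac{w_at_a-w_bt_b}{w_a-w_b}\,,
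\end{equation}
where
\begin{equation}
 w_a=\frac{a_0}{1-\e^{-a_0-b_0}}\,,\quad
 w_b=\frac{b_0}{\e^{b_0}-1}-\frac{b_0}{\e^{a_0+b_0}-1}\,.
\end{equation}
The slope of $y/(\e^y-1)$ is at least $-\frac12$, which implies $w_a-w_b\ge a_0/2$. In addition, $t_a-t_b=O(\lambda_0^2)$ for small $\lambda_0$. Hence $t_*$ also satisfies Eq.~(\ref{tb}), and the third step above applies unchanged. {\em Equation~(\ref{DE}) has the accuracy~(\ref{err}) if the scale height of the local power law is taken at}
\begin{equation}
 V_*=k\,\exp[-(1-\alpha_0)\,t_*]\,.
\end{equation}

Let us compare this with the pmva for a nearly exponential profile. In the adiabatic limit, $t_*\to\tau$. For $\vt\to0$, $\vt=\pi/4$ and $\vt\to\pi/2$, this gives $V_*/k=1$, $0.74$ and $0.37$. The pmva lies at $V/k=(C+\sqrt{C^2+8})/4$~\cite{Fr}, i.e. at $1$, $0.71$ and $0.5$. The two points are close up to maximal mixing, which explains the success of the pmva rule in that regime.

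In the sudden limit, however, $t_*\simeq1+\gamma_E+\ln\lambda_0$ with Euler's constant $\gamma_E$. The relevant density is then fixed by $V_*\ell\simeq0.21$, independently of $k$. This limit provides a check. According to Ref.~\cite{Lisi}, the effective scale height for $k\to0$ is $(2/\pi)\int\d r\,\sin\phi$ with $\phi=\int_r^\infty V\,\d r'$. For a power law, $\phi=\lambda_0\e^{(\alpha-1)t}/(1-\alpha)$. Using $\int_0^\infty\d\phi\,\phi^{-1}\sin\phi\,\ln\phi=-\pi\gamma_E/2$, we find to first order $\ell\,[1+\alpha(1+\gamma_E+\ln\lambda_0)]$, as predicted.

A rule that evaluates $\ell$ at an energy-independent point $t_p(\vt)$ misses $P_c$ by
\begin{equation}
 \alpha_0\,(t_*-t_p)\,\lambda_0\frac{\partial P_0}{\partial\lambda_0}+O(\alpha_0^2+\beta)\,.
\end{equation}
Since $\partial P_0/\partial\lambda_0<0$ and $t_*$ depends on $\lambda_0$, the first term cannot vanish identically. This applies to the resonance, to the pmva and to the rule $V=k$. It applies also to the double-exponential extension of Eq.~(\ref{LSZ})~\cite{KP,KSTV}, which corresponds to $t_p=\tau$. For a power law, the maximal error of each of them is thus at least of order $1/|n|$.

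{\em Oscillations of supernova neutrinos---}%
For a supernova envelope with $n=-3$, we have $\omega=2/9$ and $\lambda_0=\kappa_{-3}/6$, so that
\begin{equation}\label{SN}
 a=\frac{\pi}{3}\,\kappa_{-3}\,s\;{}_2F_1\!\left(\tfrac13,\tfrac23;2;s\right)\e^{2\delta/9}\,,
 \qquad b=\bar a\,.
\end{equation}
The same two numbers give $P_c=\PP(a,b)$ for neutrinos and $\bar P_c=\PP(b,a)$ for anti-neutrinos. The averaged $\bar\nu_e$ survival probability is $(1-\bar P_c)\,c+\bar P_c\,s$.

To show the size of the correction, we take $\vt=\pi/4$ and $\kappa_{-3}=3$. Then $\kappa_{-3}\G_{-3}=1.680$ and $\delta=0.152$, and Eq.~(\ref{SN}) gives $P_c\simeq0.150$. Equation~(\ref{LSZ}) gives $0.186$, its double-exponential extension $0.157$, and the rule $V=k$ gives $0.172$. The last difference is comparable to the largest deviation from numerical solutions, $2\times10^{-2}$, reported for that rule in Ref.~\cite{Fogli}. These numbers are evaluations of the formulas; we have not integrated Eq.~(\ref{S}) numerically.

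A real envelope need not satisfy our assumptions at all densities. By Eq.~(\ref{z}), a monotonic part of the profile with $|t|>T$ rotates the state by at most $\int_{|t|>T}q\,\d t=O(\e^{-T})$. A change of the profile there, or a finite production density with $t<-T$, adds only an error of this size to Eqs.~(\ref{abs}) and (\ref{err}).

{\em Summary---}%
We have shown that the level-crossing probability in a slowly varying monotonic profile keeps the double-exponential form to all orders, with two exponents that follow recursively from the WKB exponents of neutrinos and anti-neutrinos. The error of the expansion is uniform in the energy and the mixing angle. The first correction, Eqs.~(\ref{delta}) and (\ref{new}), removes the leading error of the formulas in use and determines the density at which the scale height should be evaluated. We have not computed the constants in the bounds, so they fix the order of the error but not its numerical value at $n=-3$. Shock fronts near $V=k$ and more than two flavors are not covered.

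\end{document}
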